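\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\KK}{\mathbb K}\newcommand{\LL}{\mathbb L}\newcommand{\UU}{\mathbb U}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}\newcommand{\EE}{\mathbb E}
\newcommand{\bS}{\mathbb S}\newcommand{\bE}{\mathbf E}\newcommand{\bP}{\mathbf P}
\newcommand{\T}{\mathbf T}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}
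\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\uphi}{\underline\phi}\newcommand{\tv}{\tilde v}

\title{Optimal Scheduling with Markov Modulated Service Rates in Heavy Traffic and the Limits of the Averaged $c\mu$ Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
One server is shared by several classes of jobs whose arrival and service rates are modulated by a finite Markov chain running at speed $n^\nu$, where $n$ is the heavy traffic parameter. Budhiraja, Ghosh and Liu proved that the averaged $c\mu$ rule is asymptotically optimal for a discounted holding cost when $\nu>1/2$, and raised the conjecture that this holds for all $\nu>-1$. We show that the conjecture is false for every $\nu\in(-1,1/2]$. In their own example, for $\nu<1/2$, the cost of the rule tends to infinity while the optimal cost tends to zero. Under their assumptions we then find the limiting optimal cost, and policies that attain it, for every $\nu>-1$. When the system is critically loaded we obtain the optimal cost up to a factor $1+o(1)$, and a necessary and sufficient condition for the averaged rule to be asymptotically optimal. The cost asymptotics extend to loads near the true capacity boundary under resource pooling, which is automatic for $\nu>0$.

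\medskip\noindent
{\bf AMS subject classifications:} Primary 60K25, 90B22, 90B36; secondary 60K37, 90C40.

\noindent
{\bf Keywords:} Markov modulated queue, heavy traffic, scheduling control, $c\mu$ rule, capacity region, threshold policy, Brownian control problem, perturbed test functions.
\end{abstract}

\section{Introduction}

Heavy traffic approximations have been used to design scheduling policies since the work of Harrison \cite{H}. For one server and $K$ classes with constant rates they lead to the $c\mu$ rule, which serves the nonempty class with the largest product of holding cost and service rate (see \cite{vM} and the references there). In wireless systems the rates vary with an external environment \cite{BK}. It is natural to ask whether the rule survives when each service rate $\mu_i$ is replaced by its long run average $\mu_i^*$.

Budhiraja, Ghosh and Liu \cite{BGL} studied this question for a sequence of systems indexed by $n$. The environment is a finite Markov chain running at speed $n^\nu$, decisions are taken at arrivals and service completions, and the load computed from the averaged rates tends to one. They proved that the $c\mu^*$ rule is asymptotically optimal if $\nu>1/2$, and also for $-1<\nu\le1/2$ if the service rates do not depend on the environment. They left modulated service rates with $\nu\le 1/2$ as an open problem, and raised the conjecture that the rule remains optimal there \cite[Remark 3.2]{BGL}.

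We settle this problem. Let $\delta_n$ be the largest difference between the relative speeds $\mu_i^n(y)/\mu_i^{n,*}$ of two classes in the same environment state $y$. The answer is governed by
\[
\chi_n=n^{1/2-\nu}\delta_n\quad(\nu\ge0),\qquad \chi_n=n^{(1+\nu)/2}\delta_n\quad(-1<\nu<0).
\]
All the cases treated in \cite{BGL} have $\chi_n\to0$, and we show that their conclusions hold whenever $\chi_n\to0$. In general a scheduler gains capacity by starting to serve a class when that class is relatively fast. This lowers the drift in the Brownian control problem by an amount of exact order $\chi_n$, which is given by a linear program. Theorem \ref{t:value} gives the resulting optimal cost, and Theorem \ref{t:cmu} says when the $c\mu^*$ rule attains it. If $\delta_n$ has a positive limit, the exponent $1/2$ in \cite{BGL} is sharp. A new constant appears in the drift at $\nu=1/2$, the optimal queue lengths have order $n^\nu$ for $0<\nu<1/2$, and for $\nu\le0$ the system is not critically loaded at all. Theorem \ref{t:pool} therefore also treats loads near the true capacity boundary. Example \ref{ex} shows that a priority rule can lose capacity, so that the $c\mu^*$ rule has unbounded cost in the example of \cite{BGL}.

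We know of no earlier result on the open case. Thorsdottir and Verloop \cite{TV} analyze discriminatory processor sharing when all classes have the same relative speed, and Arapostathis, Das, Pang and Zheng \cite{ADPZ} solve a many-server control problem with modulated rates. For the generalized switch, in which the scheduler can react to every change of the environment, Stolyar \cite{S} proved that MaxWeight asymptotically minimizes workload. Xie, Scully, Righter and Grosof \cite{XSRG} recently obtained heavy traffic optimal response times in a switch with fixed service options and known job durations. In our model the opportunities to react are generated by the queue itself, so their rate depends on the decisions taken.

Several of our tools are borrowed. The dependence of capacity on how often the channel is observed appears in \cite{KLS}, and the description of capacity by state-action frequencies of a saturated system in \cite{CLM}. Resource pooling is as in \cite{HL,S}, and safety stocks are as in \cite{BW}. Perturbing the value function of the workload problem to analyze a policy is an idea of Meyn \cite{M}. We average out the environment with perturbed test functions \cite{K}; see \cite{HG} for a recent use of the Poisson equation in modulated queues. The main step here is an asymptotic identity, uniform over all policies and valid on all time scales, that expresses the excess workload as a weighted sum of the losses caused by individual decisions (Lemma \ref{l:regret}).

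Section \ref{s:model} gives the model, its capacity region and the assumptions. The results are stated in Section \ref{s:main}. Section \ref{s:bcp} presents the Brownian control problem and our policies, and Section \ref{s:proof} proves the theorems. The appendices contain the calculations for Corollary \ref{c:fast} and Example \ref{ex}.

We use the following notation. The unit vectors of $\RR^K$ are $e_1,\dots,e_K$, and $x^\pm=\max(\pm x,0)$. We write $m(f)=\int f\,dm$. The norm $\|\cdot\|$ is the supremum norm for functions and the total variation norm for measures. All estimates are for sufficiently large $n$. The constant $C$ may change from line to line, but does not depend on $n$, on the policy, or on the small parameters $\eta$ and $\epsilon$. Dependence on $\eta$ is shown as in $C_\eta$ and $O_\eta$. Finally, $x_n\asymp y_n$ means $C^{-1}y_n\le x_n\le Cy_n$, and $x_n\sim y_n$ means $x_n/y_n\to1$.

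\section{The modulated multiclass queueing system}\label{s:model}

\subsection{Network model}

Let $\KK=\{1,\dots,K\}$, let $\LL$ be a finite set, and fix $\nu>-1$. The environment $Y^n$ of the $n$th system is a Markov chain on $\LL$ with generator $\cL^n=n^\nu\QQ^n$ and arbitrary initial law. In state $y$, class $i$ jobs arrive at rate $\lambda_i^n(y)$. They are completed at rate $u_i\mu_i^n(y)$ if the class receives a fraction $u_i$ of the server. The following is assumed throughout.

\begin{assumption}\label{a:basic}
$\QQ^n$ converges to an irreducible rate matrix $\QQ$ with stationary law $\pi$. Also $\lambda^n_i(y)\to\lambda_i(y)>0$, $\mu^n_i(y)\to\mu_i(y)\ge0$ and $\mu_i^*:=\pi(\mu_i)>0$ for all $i$ and $y$.
\end{assumption}

Let $\pi^n$ be the stationary law of $\QQ^n$, and put $\lambda^{n,*}=\pi^n(\lambda^n)$, $\mu^{n,*}=\pi^n(\mu^n)$ and $\lambda^*=\pi(\lambda)$. In \cite{BGL} convergence is required of $\mu^{n,*}$ rather than $\mu^n$. That makes $\mu^n$ bounded, so every subsequence has a further subsequence on which Assumption \ref{a:basic} holds. As in \cite{BGL}, let $\alpha=\max\{1/2,(1-\nu)/2\}$. Define
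\[
s_i^n=\frac{\mu_i^n}{\mu_i^{n,*}},\qquad \delta_n=\max_{i,j}\|s_i^n-s_j^n\|,\qquad
\beta_n=\delta_n\min(1,n^{-\nu}),\qquad \chi_n=n^{1-\alpha}\beta_n .
\]
The limits $s_i=\lim s_i^n$ and $\delta=\lim\delta_n$ exist. We have $\beta_n\to0$ unless $\nu\le0$ and $\delta>0$.

\subsection{Scheduling control}

Let $\UU=\{u\in\RR_+^K:\sum_iu_i\le1\}$. A policy $T^n(t)=\int_0^tU^n(s)\,ds$ is given on a filtered probability space together with $Y^n$ and the arrival and departure counting processes $A^n$ and $D^n$. The arrival and departure times $t_1<t_2<\cdots$, together with $t_0=0$, are called \emph{epochs}. The policy is \emph{admissible} if the following hold.
\begin{itemize}
\item[(i)] $U^n$ is adapted, takes values in $\UU$, and is constant on each $[t_k,t_{k+1})$.
\item[(ii)] Relative to the filtration, $Y^n$ is Markov with generator $\cL^n$, and $A_i^n$ and $D_i^n$ have intensities $\lambda_i^n(Y^n)$ and $U_i^n\mu_i^n(Y^n)$. No two of these processes jump together.
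\item[(iii)] $Q^n:=A^n-D^n\ge0$.
\end{itemize}
This is the control problem of \cite{BGL} written in terms of intensities. The scheduler may use the state of the environment at an epoch, but cannot react to it between epochs. Our policies use independent randomization. By Fubini's theorem the randomizing variables can be fixed without increasing the cost, so this does not affect the optimal cost.

\subsection{Capacity and heavy traffic conditions}

The rate of epochs and the drift of the queue are
\[
R^n(y,u)=\sum_i\big(\lambda^n_i(y)+u_i\mu^n_i(y)\big),\qquad B_i^n(y,u)=\lambda_i^n(y)-u_i\mu_i^n(y).
\]
Their limits are denoted by $R^\infty$ and $B^\infty$. Note that $R^n\asymp1$. A \emph{plan} is a probability kernel $p(y,du)$ from $\LL$ to $\UU$, and we write $pf(y)=\int f(y,u)p(y,du)$. Suppose that the buffers never empty and that the allocation is redrawn from $p(Y^n,\cdot)$ at each epoch. Then $(Y^n,U^n)$ has generator
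\[
\cA_pf=\cL^nf+R^n(pf-f),
\]
where $\cL^n$ acts on $y$. Let $\cM^n$ be the set of invariant laws of these processes. Lemma \ref{l:cap} shows that $\cM^n$ consists of the probability measures $m$ on $\LL\times\UU$ that satisfy the linear constraints
\begin{equation}\label{e:LP}
m(y,\UU)=\pi^n(y),\qquad \check m(y,du):=R^n(y,u)\,m(y,du)-\sum_{y'}m(y',du)\,\cL^n_{y'y}\ \ge0 .
\end{equation}
The plan of $m$ is $p(y,\cdot)=\check m(y,\cdot)/\check m(y,\UU)$. The \emph{throughput} of $m$ is the vector $(m(u_i\mu_i^n))_{i\in\KK}$, and the \emph{capacity region} $\cC^n$ is the set of all throughputs. For $\nu=0$, define $\cM^\infty$ and $\cC^\infty$ in the same way from $(\QQ,\lambda,\mu)$. By Lemma \ref{l:cap}, $\cC^n$ is compact and convex, and converges in the Hausdorff metric to
\begin{equation}\label{e:C}
\cC=\begin{cases}
\{d\in\RR^K_+:\sum_id_i/\mu_i^*\le1\}&\text{if }\beta_n\to0,\\
\cC^\infty&\text{if }\nu=0,\ \delta>0,\\
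\{(\pi(u_i\mu_i))_{i\in\KK}:\ u:\LL\to\UU\}&\text{if }\nu<0,\ \delta>0.
\end{cases}
\end{equation}
The averaged load, the true load and the scaled drift are
\[
\bar\rho^n=\sum_i\frac{\lambda_i^{n,*}}{\mu_i^{n,*}},\qquad
\rho^n=\min\{\rho>0:\lambda^{n,*}/\rho\in\cC^n\},\qquad \theta_n=n^{1-\alpha}(\rho^n-1).
\]
Constant allocations show that $\cC^n$ contains the simplex $\{(u_i\mu_i^{n,*})_i:u\in\UU\}$. Hence $\rho^n\le\bar\rho^n$, and $\cC^n$ contains a ball of fixed radius around a small multiple of $\lambda^{n,*}$. Supporting hyperplanes at $\lambda^{n,*}/\rho^n$ therefore give a bounded sequence $w^n\in\RR^K$, fixed from now on, with
\begin{equation}\label{e:w}
\max_{d\in\cC^n}w^n\cdot d=1,\qquad w^n\cdot\lambda^{n,*}=\rho^n .
\end{equation}

We consider two heavy traffic conditions. The first is implied by \cite[Assumption 2.3]{BGL}, with $b=\sum_ib_i$.

\begin{assumption}[Averaged heavy traffic]\label{a:av}
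$n^{1-\alpha}(\bar\rho^n-1)\to b\in\RR$.
\end{assumption}

\begin{assumption}[Pooled heavy traffic]\label{a:pool}
{\rm(i)} $\lambda^*$ lies on the boundary of $\cC$, and $\cC$ has only one supporting hyperplane $\{d:w\cdot d=1\}$ at $\lambda^*$. All $w_i$ are positive.
{\rm(ii)} $\limsup_n\theta_n<\infty$.
{\rm(iii)} If $\nu=0$ and $\delta>0$, only one $m^*\in\cM^\infty$ has throughput $\lambda^*$.
\end{assumption}

Under (i), the convergence of $\cC^n$ gives $\rho^n\to1$ and $w^n\to w$. If $\beta_n\to0$, then (iii) is void and (i) says only that $\sum_i\lambda_i^*/\mu_i^*=1$, with $w_i=1/\mu_i^*$. Thus \emph{Assumption \ref{a:av} and $\beta_n\to0$ together imply Assumption \ref{a:pool}}.

\section{Objective and main results}\label{s:main}

Given $\gamma>0$ and holding costs $c_i>0$, let
\[
\hat J^n(T^n)=\EE\int_0^\infty e^{-\gamma t}\,\frac{c\cdot Q^n(nt)}{n^\alpha}\,dt,\qquad V^n=\inf_{T^n\text{ admissible}}\hat J^n(T^n).
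\]
We call $\{T^n\}$ \emph{asymptotically optimal} if $\hat J^n(T^n)\sim V^n$. This agrees with the definition in \cite{BGL} when $V^n$ has a positive finite limit, and is stronger when $V^n\to0$. The $c\mu^*$ rule $\T^n$ gives preemptive priority to the classes in decreasing order of $c_i\mu_i^*$, with ties broken in a fixed way.

Under Assumption \ref{a:pool} put
\[
h=\min_i c_i/w_i,\qquad \varrho_i=w_i\lambda_i^*,\qquad f_0(y)=w\cdot\lambda(y)-\max_iw_i\mu_i(y).
\]
For a function $f$ on $\LL$, let $\hat f$ solve $\QQ\hat f=\pi(f)-f$ with $\pi(\hat f)=0$. Set $\sigma_1^2=2\sum_iw_i^2\lambda_i^*$ and $\sigma_2^2=2\pi(f_0\hat f_0)$, and define
\[
\sigma^2=\begin{cases}
\sigma_1^2&\text{if }\nu>0,\\
\sigma_1^2+\sigma_2^2&\text{if }\nu=0,\ \delta=0,\\
\sigma_1^2+2m^*\big((w\cdot B^\infty)\,p^*\phi^*\big)&\text{if }\nu=0,\ \delta>0,\\
\sigma_2^2&\text{if }\nu<0.
\end{cases}
\]
In the third line $p^*$ is the plan of $m^*$, and $\phi^*$ is a bounded solution of $\cA_{p^*}\phi^*=-w\cdot B^\infty$ in the limit system. We have $\sigma>0$ except when $\nu<0$ and $f_0\equiv0$ (Lemma \ref{l:var}); Remark \ref{r:deg} covers that case. Finally, let
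\[
\cJ(\theta)=\frac{h}{2\gamma^2}\Big(\theta+\sqrt{\theta^2+2\gamma\sigma^2}\Big).
\]
In the cases treated in \cite{BGL}, $\cJ(b)$ is their limiting cost $J^*$ (see Section \ref{s:bcp}).

\begin{theorem}\label{t:value}
Suppose Assumption \ref{a:av} holds, and let $\kappa_n=n^{1-\alpha}(\bar\rho^n-\rho^n)$. Then $\kappa_n\asymp\chi_n$.
\begin{itemize}
\item[\rm(i)] Suppose $\beta_n\to0$ and $\sigma>0$; both are automatic if $\nu>0$. Then
\[
V^n\sim\cJ(b-\kappa_n),
\]
and the threshold policies $T^{n,\eta_n}$ of Definition \ref{d:policy} are asymptotically optimal for some sequence $\eta_n\to0$. In particular, $V^n\to\cJ(b)$ if and only if $\chi_n\to0$, and $V^n\to0$ if and only if $\chi_n\to\infty$.
\item[\rm(ii)] Suppose $\beta_n\not\to0$. Then $\limsup_n\rho^n<1$ and $V^n=O(n^{\alpha-1})$, and there are threshold policies whose costs tend to zero.
\end{itemize}
\end{theorem}

In a slow environment, the classes of high priority may occupy the server completely in some states. To account for this, for $\nu<0$ let
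\[
\bS=\Big\{(y,i):\sum_j\frac{\lambda_j(y)}{\mu_j(y)}<1\Big\},\qquad
\beta_n^{\bS}=\max_{(y,i)\in\bS}\Big(\max_{k\in\KK}w^n_k\mu^n_k(y)-w^n_i\mu^n_i(y)\Big).
\]
The sum is over the classes $j$ that have priority over $i$ under $\T^n$, and $\lambda_j(y)/0=\infty$.

\begin{theorem}\label{t:cmu}
Suppose the hypotheses of Theorem \ref{t:value}{\rm(i)} hold.
\begin{itemize}
\item[\rm(i)] For $\nu\ge0$, the $c\mu^*$ rule is asymptotically optimal if and only if $\chi_n\to0$.
\item[\rm(ii)] For $\nu<0$, it is asymptotically optimal if and only if $\beta_n^\bS=o(n^{\alpha-1}+\beta_n)$. This condition follows from $\chi_n\to0$, and is equivalent to it when $\bS=\LL\times\KK$.
\end{itemize}
\end{theorem}

When $\chi_n\to\infty$, Assumption \ref{a:av} places the load too far below capacity to give a nonzero limit. The next result allows the load to be raised to capacity.

\begin{theorem}\label{t:pool}
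Suppose Assumption \ref{a:pool} holds and $\sigma>0$. Then $V^n\sim\cJ(\theta_n)$, and $T^{n,\eta_n}$ is asymptotically optimal for some sequence $\eta_n\to0$. If $\nu\ge0$, the $c\mu^*$ rule is asymptotically optimal if and only if $\beta_n=o(n^{\alpha-1}+|1-\rho^n|)$.
\end{theorem}

For a fast environment the capacity gain can be computed from the limit data. Let $R^*(u)=\pi(R^\infty(\cdot,u))$ and $\hat s=(\hat s_1,\dots,\hat s_K)$. Define
\begin{equation}\label{e:kappa}
\kappa=\max_\varpi\int\Big(u\cdot\hat s(y)-\frac{\pi\big(R^\infty(\cdot,u)\,u\cdot\hat s\big)}{R^*(u)}\Big)\varpi(dy,du),
\end{equation}
where $\varpi$ ranges over the nonnegative measures on $\LL\times\UU$ with $\varpi(y,\UU)=\pi(y)R^\infty(y,\varrho)$ for all $y$ and $\int u\,R^*(u)^{-1}d\varpi=\varrho$.

\begin{corollary}\label{c:fast}
Suppose Assumption \ref{a:av} holds, $\nu>0$ and $\delta>0$. Then $\kappa>0$ and $\kappa_n\sim\kappa n^{1/2-\nu}$. Consequently
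\[
V^n\to\cJ(b-\kappa)\ \text{ if }\nu=\tfrac12,\qquad\quad
n^{1/2-\nu}V^n\to\frac{h\sigma^2}{2\gamma\kappa}\ \text{ if }0<\nu<\tfrac12 .
\]
\end{corollary}

\begin{remark}\label{r:deg}
If Assumption \ref{a:pool} holds and $\sigma=0$, then $V^n-\cJ(\theta_n)\to0$. The same is true with $\hat J^n(T^{n,\eta_n})$ in place of $V^n$, and with $\hat J^n(\T^n)$ if $\chi_n\to0$. This is proved at the end of Section \ref{s:proof}.
\end{remark}

\begin{remark}
Two questions with $\nu\le0$ and $\delta>0$ are not answered here. In the subcritical case of Theorem \ref{t:value}(ii) we find the limit of $V^n$ but not its leading term. Beyond the assumptions of \cite{BGL}, we do not treat boundary points of $\cC$ that violate Assumption \ref{a:pool}, such as corners.
\end{remark}

\begin{example}\label{ex}
Consider \cite[Example 3.1]{BGL}. Here $\KK=\LL=\{1,2\}$, $c=(20,25)$, and $\QQ^n=\QQ$ has stationary law $(1/3,2/3)$. Thus $\QQ_{12}=2q_0$ and $\QQ_{21}=q_0$ for some $q_0>0$. The rates are
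\[
\lambda_1^n(y)=1+\frac{3y}{5\sqrt n},\quad \mu_1^n(y)=\frac52+\frac{3y}{\sqrt n},\quad
\lambda_2^n(y)=\frac32+\frac{3y}{5\sqrt n},\quad \mu_2^n(y)=\frac{3y}2+\frac{3y}{\sqrt n}.
\]
Assumption \ref{a:av} holds for every $\nu>-1$, and $\delta>0$. The rule $\T^n$ gives priority to class 2. For $\nu=1/2$ the limit of $V^n$ is $\cJ(b-\kappa)>0$, with $\kappa=44/(265q_0)$, and by Theorem \ref{t:cmu} the cost of $\T^n$ does not converge to it. For $-1<\nu<1/2$,
\begin{equation}\label{e:ex}
\hat J^n(\T^n)\ge C^{-1}\chi_n\to\infty,\qquad V^n\le C/\chi_n\to0 .
\end{equation}
The calculations are in Appendix \ref{s:ex}. So the conjecture in \cite[Remark 3.2]{BGL} fails for every $\nu\in(-1,1/2]$.

For $\nu<1/2$ it fails even among policies that do not observe the environment. Give class $i$ the fixed fraction $\lambda_i^*/\mu_i^*$ of the server whenever its buffer is nonempty. This policy has bounded cost, by Theorems \ref{t:value} and \ref{t:cmu} and Remark \ref{r:deg} applied to each buffer with $K=1$.
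\end{example}

\section{Brownian control problem}\label{s:bcp}

Let Assumption \ref{a:pool} hold, and label the classes so that $c_K/w_K=h$. Formally, the scaled workload $w\cdot Q^n(nt)/n^\alpha$ is a Brownian motion with drift $\theta_n$ and variance $\sigma^2$, plus a nondecreasing process that records wasted capacity. Capacity is wasted by idling, and also by serving a class in an unfavorable environment.

\begin{definition}[Brownian control problem]
Let $\tilde X$ be a Brownian motion started at $0$, with drift $\theta$ and variance $\sigma^2$. Minimize $\EE\int_0^\infty e^{-\gamma t}c\cdot\tilde Q(t)\,dt$ over adapted right continuous $\RR_+^K$-valued processes $\tilde Q$ such that $w\cdot\tilde Q-\tilde X$ starts at $0$ and is nondecreasing.
\end{definition}

As in \cite[Lemma 4.1]{BGL}, it is optimal to reflect $\tilde X$ at $0$ and hold all the work in class $K$. At an independent exponential time of rate $\gamma$, the reflected process has the law of the running maximum of $\tilde X$. This law is exponential, and its mean is the positive root of $\gamma x^2=\theta x+\sigma^2/2$. The optimal cost is therefore $\cJ(\theta)$.

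To imitate this solution we follow a plan of maximal throughput. This needs a small stock of jobs in every class, which we maintain with corrective plans. Put
\begin{equation}\label{e:scale}
k_n=1+\theta_n^-,\qquad \ell=n^\alpha/k_n,\qquad Z=Q^n/\ell .
\end{equation}
Fix a small $\eta>0$ and choose the following elements of $\cM^n$:
\begin{itemize}
\item $m^0$, with throughput $\lambda^{n,*}/(1+\theta_nn^{\alpha-1})$;
\item $m^i$ for $i\in\KK$, with throughput $\lambda^*+\epsilon_\eta\big(e_i/w_i-(1+\eta^5)\lambda^*\big)$;
\item $m^{K+1}$, the law under which $u=0$.
\end{itemize}
The first exists by the definition of $\rho^n$. Since the supporting hyperplane at $\lambda^*$ is unique, every direction with negative inner product with $w$ points into the interior of $\cC$. Hence the $m^i$ exist for some $\epsilon_\eta>0$ and all large $n$.

Let $\zeta$ be a smooth convex function with $\zeta=0$ on $(-\infty,0]$ and $\zeta'=1$ on $[1,\infty)$. Put $M=3/\min_i\varrho_i$. For $z\in\RR_+^K$ write $x_i=w_iz_i$ and define
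\begin{gather*}
g_i=1_{\{i<K\}}\zeta'(x_i/\eta-4)-M\zeta'(3-x_i/\eta),\qquad \bar g=\sum_i\varrho_ig_i,\\
\omega_{K+1}=\big(1-\min_ix_i/\eta\big)^+,\qquad
\omega_i=(1-\omega_{K+1})\frac{(g_i-\bar g-\eta^4)^+}{K(M+1)}\ \ (i\in\KK),\qquad
\omega_0=1-\sum_{j\ge1}\omega_j .
\end{gather*}
Since $-M\le g_i\le1$, the weights $\omega_j$ form a probability vector. So $m_z=\sum_{j=0}^{K+1}\omega_j(z)m^j$ belongs to $\cM^n$. Let $p_z$ be its plan.

\begin{definition}[Threshold policy]\label{d:policy}
At each epoch, $T^{n,\eta}$ draws the new allocation from $p_Z(Y^n,\cdot)$.
\end{definition}

This policy idles when some buffer is empty, so it is admissible. It follows the plan of $m^0$ when $x_K\ge3\eta$ and $3\eta\le x_i\le4\eta$ for $i<K$.

\section{Proofs of Theorems \ref{t:value}, \ref{t:cmu} and \ref{t:pool}}\label{s:proof}

We drop the index $n$ from $\cL$, $R$, $B$ and the processes, and put $\tau=n^{2\alpha-1}=\max(1,n^{-\nu})$. The first four lemmas concern the system whose buffers never empty. For two plans let $\|p-p'\|=\max_y\|p(y,\cdot)-p'(y,\cdot)\|$. For a continuous $\phi$ on $\LL\times\UU$ let $\uphi(y)=\min_u\phi(y,u)$.

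\begin{lemma}\label{l:poisson}
The following hold in the $n$th system, and in the limit system if $\nu=0$.
\begin{itemize}
\item[\rm(i)] Each plan $p$ has a unique invariant law $m_p$. For bounded measurable $f$ there is a unique bounded $\phi=\cP_pf$ with $\cA_p\phi=m_p(f)-f$ and $m_p(\phi)=0$. It satisfies
\begin{equation}\label{e:bounds}
\|\phi\|\le C\tau\|f\|,\qquad |\phi(y,u)-\phi(y,u')|\le C\|f\| .
\end{equation}
\item[\rm(ii)] $\|m_p-m_{p'}\|\le C\|p-p'\|$ and $\|\cP_pf-\cP_{p'}f\|\le C\tau\|p-p'\|\,\|f\|$.
\item[\rm(iii)] For continuous $f$ there is a continuous $\phi$ satisfying \eqref{e:bounds} and
\begin{equation}\label{e:opt}
f+\cL\phi+R(\uphi-\phi)=H,\qquad H=\min_pm_p(f).
\end{equation}
If $\phi$ solves \eqref{e:opt} and $m_p(f)=H$, then $p\phi=\uphi$ and $\phi-\cP_pf$ is constant.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Run two copies of $(Y,U)$ independently until their environments meet. Afterwards let them share the environment and the arrival epochs. At the next arrival they draw the same allocation and coalesce. The mean coupling time is at most $C\tau$, and at most $C$ if the initial environments agree. So the semigroup $P_t$ is uniformly ergodic, and $\phi=\int_0^\infty(P_tf-m_p(f))\,dt$ has the stated properties.

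(ii) Let $\phi=\cP_pf$ and $f_1=R(p'\phi-p\phi)$. The second bound in \eqref{e:bounds} gives $\|f_1\|\le C\|p-p'\|\,\|f\|$. Also $\cA_{p'}\phi=m_p(f)-f+f_1$. Hence $m_{p'}(f)-m_p(f)=m_{p'}(f_1)$, which gives the first estimate. The second follows from $\cP_{p'}f-\phi=\cP_{p'}f_1-(m_{p'}-m_p)(\phi)$.

(iii) For $\epsilon>0$, the equation $\epsilon\phi=f+\cL\phi+R(\uphi-\phi)$ has a continuous solution with $\|\epsilon\phi\|\le\|f\|$. Indeed, adding a large multiple of $\phi$ to both sides turns it into the fixed point equation of a contraction. Let $p$ select a minimizer of $\phi(y,\cdot)$. Then $\cA_p\phi=\epsilon\phi-f$, so $\phi-m_p(\phi)$ satisfies \eqref{e:bounds} uniformly in $\epsilon$. Let $\epsilon\to0$ along a sequence on which $\epsilon m_p(\phi)$ and the vector $\uphi-m_p(\phi)$ converge. Since
\begin{equation}\label{e:resolv}
\phi(\cdot,u)=\big(\mathrm{diag}\,R(\cdot,u)-\cL\big)^{-1}\big(f-\epsilon\phi+R\uphi\big)(\cdot,u),
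\end{equation}
the functions $\phi-m_p(\phi)$ converge uniformly. The limit solves \eqref{e:opt} with some constant $H$. For any solution and any plan $p$, integration against $m_p$ gives
\[
m_p(f)-H=m_p\big(R(p\phi-\uphi)\big)\ge0,
\]
with equality exactly when $p\phi=\uphi$. This identifies $H$ and proves the last assertion.
\end{proof}

\begin{lemma}\label{l:cap}
The set $\cM^n$ is described by \eqref{e:LP}. The sets $\cC^n$ are compact and convex, and converge to the set $\cC$ in \eqref{e:C}. Moreover,
\begin{equation}\label{e:simplex}
\sum_id_i/\mu_i^{n,*}\le1+C\beta_n\qquad\text{for all }d\in\cC^n .
\end{equation}
\end{lemma}

\begin{proof}
Invariance of $m$ under $\cA_p$ reads $\check m(y,du)=p(y,du)\int R(y,u')m(y,du')$. Such a kernel $p$ exists exactly when $\check m\ge0$ and the $y$-marginal of $m$ is $\pi^n$. This proves the first assertion, and with it compactness and convexity.

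Let $k$ be a bounded measurable function on $\UU$. Let $s$ be a function on $\LL$ with $\pi^n(s)=0$, and let $\QQ^n\tilde s=-s$ with $\pi^n(\tilde s)=0$. The definition of $\check m$ gives, for $m\in\cM^n$,
\begin{equation}\label{e:gain}
m(ks)=n^{-\nu}\big(\check m(k\tilde s)-m(Rk\tilde s)\big).
\end{equation}
The mass of $\check m$ is $m(R)\le C$, so $|m(ks)|\le C\min(1,n^{-\nu})\|k\|\,\|s\|$. Thus
\[
\sum_im(u_is_i^n)\le m(s_K^n)+\sum_im\big(u_i(s_i^n-s_K^n)\big)\le1+C\beta_n,
\]
which is \eqref{e:simplex}. This proves convergence when $\beta_n\to0$.

If $\nu=0$, the generators $\cA_p$ converge in operator norm, uniformly in $p$. The argument for Lemma \ref{l:poisson}(ii) shows that the invariant laws converge in total variation, uniformly in $p$. Hence $\cC^n\to\cC^\infty$.

If $\nu<0$, conditioning on $y$ shows that every point of $\cC^n$ is within $o(1)$ of $\cC$. Conversely, given $\bar u:\LL\to\UU$, let $p$ choose $\bar u(y)$ in state $y$. Invariance applied to the indicator of $\{u\ne\bar u(y)\}$ gives $m_p(u\ne\bar u(y))\le Cn^\nu$. So every point of $\cC$ is within $o(1)$ of $\cC^n$.
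\end{proof}

From now on $\phi$ denotes a solution of \eqref{e:opt} for $f=w^n\cdot B$ that satisfies \eqref{e:bounds} and $\pi^n(\uphi)=0$. By \eqref{e:w}, $H=\rho^n-1$. The function $\Delta=\phi-\uphi$ measures the capacity lost by choosing $u$ at an epoch in state $y$. It satisfies $0\le\Delta\le C$ and
\begin{equation}\label{e:Delta}
R\Delta=w^n\cdot B+\cL\uphi+\cL\Delta+1-\rho^n .
\end{equation}

\begin{lemma}\label{l:order}
$\bar\rho^n-\rho^n\asymp\max_{y,i}\Delta(y,e_i)\asymp\beta_n$. If $\nu<0$ and Assumption \ref{a:pool} holds, then
\begin{equation}\label{e:slow}
R(y,e_i)\Delta(y,e_i)=\max_jw_j^n\mu_j^n(y)-w_i^n\mu_i^n(y)+O(n^\nu\beta_n).
\end{equation}
\end{lemma}

\begin{proof}
Put $u=e_i$ in \eqref{e:Delta} and integrate against $\pi^n$. This gives $\pi^n((R\Delta)(\cdot,e_i))=1-w_i^n\mu_i^{n,*}$. Multiplying by $\lambda_i^{n,*}/\mu_i^{n,*}$ and summing proves the first relation. By \eqref{e:simplex}, $\bar\rho^n-\rho^n\le C\beta_n$.

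For the lower bound let $G=\max_{i,j}\|w_i^n\mu_i^n-w_j^n\mu_j^n\|$. Subtracting \eqref{e:Delta} at $e_j$ from \eqref{e:Delta} at $e_i$ gives $G\le C(1+n^\nu)\max_{y,i}\Delta(y,e_i)$. By \eqref{e:w}, some $j$ has $w_j^n\mu_j^{n,*}\ge\rho^n/\bar\rho^n\ge C^{-1}$. The identity
\[
w_j^n\mu_j^{n,*}(s_i^n-s_j^n)=(w_j^n\mu_j^{n,*}-w_i^n\mu_i^{n,*})s_i^n+(w_i^n\mu_i^n-w_j^n\mu_j^n)
\]
then gives $\delta_n\le CG$. Hence $\beta_n\le C\max_{y,i}\Delta(y,e_i)$.

For \eqref{e:slow}, write \eqref{e:Delta} as $R\Delta=\Gamma(y)-\sum_jw_j^nu_j\mu_j^n(y)+\cL\Delta$. At $u=e_j$ we have $\Delta\ge0$ and $\cL\Delta=O(n^\nu\beta_n)$. So $\Gamma(y)\ge\max_jw_j^n\mu_j^n(y)-O(n^\nu\beta_n)$. At a minimizer of $\phi(y,\cdot)$ we have $\Delta=0$ and therefore $\cL\Delta\ge0$. So $\Gamma(y)\le\max_jw_j^n\mu_j^n(y)$.
\end{proof}

The local variance of the workload is the uniformly bounded function
\[
a(y,u)=\frac1\tau\Big(\sum_i(w_i^n)^2\big(\lambda_i^n(y)+u_i\mu_i^n(y)\big)+2\uphi(y)\,w^n\cdot B(y,u)\Big).
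\]

\begin{lemma}\label{l:var}
Suppose Assumption \ref{a:pool} holds. For each $\eta>0$ and all large $n$,
\[
|m(a)-\sigma^2|\le\eta+C_\eta|m(B)|\qquad\text{for all }m\in\cM^n .
\]
Also $\sigma^2>0$ unless $\nu<0$ and $f_0\equiv0$.
\end{lemma}

\begin{proof}
Take $m_n\in\cM^n$, along any subsequence, with $m_n(B)\to0$. For the inequality it suffices to show that $m_n(a)\to\sigma^2$. The contribution of the sum in $a$ tends to $\sigma_1^2$ if $\nu\ge0$, and to $0$ if $\nu<0$.

Let $\nu>0$. By \eqref{e:Delta}, $\cL\phi$ is bounded, so each $\phi(\cdot,u)$ has oscillation at most $Cn^{-\nu}$. Hence $\uphi\to0$, as required.

Let $\nu<0$, or let $\nu=0$ and $\delta=0$. Then $\QQ^n(\uphi/\tau)=\cL\uphi\to-f_0$. In the first case this follows by minimizing \eqref{e:Delta} over $u$, since $\cL\Delta\to0$ uniformly. In the second it follows by taking $u=e_1$ and using Lemma \ref{l:order}. Therefore $\pi(f_0)=0$ and $\uphi/\tau\to\hat f_0$. The function $w^n\cdot B-f_0$ is bounded below by $-o(1)$ and its $m_n$-mean tends to $0$. So it tends to $0$ in $L^1(m_n)$, and the last term of $a$ contributes $\sigma_2^2$. Note that $\sigma_2^2=\sum_{y\ne y'}\pi(y)\QQ_{yy'}(\hat f_0(y')-\hat f_0(y))^2$, which is positive unless $f_0\equiv0$.

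Let $\nu=0$ and $\delta>0$. By the proof of Lemma \ref{l:cap}, weak limit points of $m_n$ lie in $\cM^\infty$. They have throughput $\lambda^*$, so $m_n\Rightarrow m^*$. Pass to a further subsequence on which $\uphi$ converges. As in \eqref{e:resolv}, $\phi$ converges uniformly to a solution $\phi^\infty$ of \eqref{e:opt} in the limit system, with $H=0$. By Lemma \ref{l:poisson}(iii), $\uphi^\infty$ differs from $p^*\phi^*$ by a constant. Since $m^*(B^\infty)=0$, we get $m_n(a)\to\sigma^2$. In this case $\sigma^2$ is the stationary rate of quadratic variation of the martingale $w\cdot(A-D)+\phi^\infty(Y,U)$ under the plan $p^*$. It is positive, because the martingale jumps by $w_i$ at a class $i$ arrival if $Y$ has not moved since the previous epoch.
\end{proof}

We now return to the queue. For a process $G$ under an admissible policy, define
\[
\bE[G]=\frac\gamma n\,\EE\int_0^\infty e^{-\gamma t/n}G(t)\,dt,\qquad
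\bE^\circ[G]=\frac\gamma n\,\EE\sum_{k\ge1}e^{-\gamma t_k/n}G(t_k).
\]
Let $\bP$ be the probability corresponding to $\bE$. Let $f(q,y,u)$ and $\bar f(q,y)$ be measurable and of polynomial growth in $q$. Put
\begin{gather*}
\cD\bar f=\sum_i\Big(\lambda_i^n(y)\big[\bar f(q+e_i,y)-\bar f(q,y)\big]+u_i\mu_i^n(y)\big[\bar f(q-e_i,y)-\bar f(q,y)\big]\Big),\\
\cG=\cL f+R(\bar f-f)+\cD\bar f .
\end{gather*}
Admissibility forces $U_i\mu_i^n(Y)=0$ almost everywhere on $\{Q_i=0\}$, so only $q\ge0$ matters. Split the jump of $f(Q,Y,U)$ at an epoch into a jump to the new value of $\bar f$ and a remainder $f-\bar f$. The first parts and the jumps caused by $Y$ together have compensator $\int\cG\,dt$. Since $Q$ is dominated by a Poisson process, we obtain
\begin{equation}\label{e:dynkin}
\bE[\cG]+\bE^\circ[f-\bar f]=\frac\gamma n\Big(\bE[f]-\EE f\big(0,Y(0),U(0)\big)\Big).
\end{equation}
When $f$ does not depend on $u$ we take $\bar f=f$.

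With $k_n$ and $\ell$ as in \eqref{e:scale}, set
\[
r=\ell/\tau=n^{1-\alpha}/k_n,\qquad \vartheta=\theta_n/k_n,\qquad \gamma_n=\gamma\ell r/n=\gamma/k_n^2 .
\]
Under Assumption \ref{a:pool}, $\theta_n$ is bounded above and is $o(n^{1-\alpha})$. So $r\to\infty$ and $\vartheta$ is bounded. For $\sigma>0$ let $\bar x$ be the positive root of $\gamma_n\bar x^2=\vartheta\bar x+\sigma^2/2$. Either $\gamma_n\ge\gamma/4$ or $\vartheta\le-1/2$, so $\bar x\asymp1$. Since $\hat J^n=\bE[c\cdot Z]/(\gamma k_n)$ and $\cJ(\theta_n)=h\bar x/(\gamma k_n)$,
\begin{equation}\label{e:ratio}
\frac{\hat J^n(T^n)}{\cJ(\theta_n)}=\frac{\bE[c\cdot Z]}{h\bar x}.
\end{equation}
Define $v$ by $v(0)=v'(0)=0$ and $v''(x)=2\bar x\sigma^{-2}\exp(-2\gamma_n\bar xx/\sigma^2)$. Direct substitution gives
\begin{equation}\label{e:ode}
\tfrac12\sigma^2v''(x)+\vartheta v'(x)-\gamma_nv(x)=\bar x-x .
\end{equation}

\begin{lemma}\label{l:regret}
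Suppose Assumption \ref{a:pool} holds, and let $X=w^n\cdot Z$. Let $F(0)=F'(0)=0$ and $F''(x)=a_ne^{-b_nx}$, where $a_n,b_n$ are bounded positive sequences. Put $\cR(F)=r\,\bE^\circ[F'(X)\Delta(Y,U)]\ge0$. Then, uniformly over admissible policies,
\begin{equation}\label{e:expand}
\bE\big[\tfrac12\sigma^2F''(X)+\vartheta F'(X)-\gamma_nF(X)\big]+\cR(F)=o(1)\big(1+\bE[X]+\cR(F)\big).
\end{equation}
In particular, if $\sigma>0$,
\begin{equation}\label{e:regret}
\bE[X]=(1+o(1))\big(\bar x+\cR(v)\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta>0$. By Lemma \ref{l:var} and the minimax theorem, there is $\xi\in\RR^K$ with $|\xi|\le C_\eta$ and
\[
H':=\min_{m\in\cM^n}m(a+\xi\cdot B)\ge\sigma^2-\eta .
\]
Let $\psi$ be given by Lemma \ref{l:poisson}(iii) for the function $a+\xi\cdot B$. With $z=q/\ell$ and $x=w^n\cdot z$, put
\begin{gather*}
F_1(z)=F'(x)+\frac{F'''(x)\,\xi\cdot z}{2r},\\
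f=F(x)+\frac{F''(x)\,\xi\cdot z}{2r}+\frac{F_1(z)\phi(y,u)}{\ell}+\frac{F''(x)\psi(y,u)}{2\ell r}.
\end{gather*}
Define $\bar f$ by replacing $\phi,\psi$ with $\uphi,\underline\psi$. Since $|z|\le Cx$ and $xF''(x)\le F'(x)$, we have $F_1=(1+O_\eta(1/r))F'$. The derivatives of $F$ of order two and higher are bounded, and $\|\phi\|+\|\psi\|\le C_\eta\ell/r$. Taylor's formula and \eqref{e:opt} give, respectively,
\begin{align*}
\ell r\,\cD\bar f&=rF_1\,w^n\cdot B+\tfrac12F''\,(a+\xi\cdot B)+O_\eta\big((1+x)/r\big),\\
\ell r\big(\cL f+R(\bar f-f)\big)&=rF_1\,(\rho^n-1-w^n\cdot B)+\tfrac12F''\,(H'-a-\xi\cdot B).
\end{align*}
As $r(\rho^n-1)=\vartheta$, their sum is
\[
\ell r\,\cG=\vartheta F'+\tfrac12H'F''+O_\eta\big((1+x)/r\big).
\]
Also $\ell r(f-\bar f)\ge rF_1\Delta$ and $f=F(x)+O_\eta((1+x)/r)$. Multiply \eqref{e:dynkin} by $\ell r$. It follows that the left side of \eqref{e:expand} is at most $C\eta+O_\eta(1/r)(1+\bE[X]+\cR(F))$.

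For the opposite bound, choose $\xi$ with $\max_mm(a+\xi\cdot B)\le\sigma^2+\eta$. Let $-\psi$ be given by Lemma \ref{l:poisson}(iii) for $-(a+\xi\cdot B)$, and use $\max_u\psi$ in $\bar f$. Then $\ell r(f-\bar f)\le rF_1\Delta$, and the same calculation applies. Since $\eta$ is arbitrary, \eqref{e:expand} follows. Taking $F=v$ and using \eqref{e:ode} and $\bar x\asymp1$ gives \eqref{e:regret}.
\end{proof}

Next we bound the cost of the threshold policy. For a plan $p$ and $\xi\in\RR^K$ let
\[
a_{p,\xi}=\frac1\tau\Big(\sum_i\xi_i^2(\lambda_i^n+u_i\mu_i^n)+2(\xi\cdot B)\,p\cP_p(\xi\cdot B)\Big).
\]
By Lemma \ref{l:poisson}, for $\xi$ in a bounded set this function is bounded and is Lipschitz in $(p,\xi)$, uniformly in $n$. Let $p^0$ be the plan of $m^0$. The next result is also needed in the subcritical case, so we treat $w$, $\theta_n$ and $\sigma$ as free parameters.

\begin{proposition}\label{p:upper}
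Let $w$ be a positive vector with $w\cdot\lambda^*=1$. Let $\theta_n=o(n^{1-\alpha})$ be bounded above, and let $\sigma>0$. Suppose that the laws $m^j$ of Section \ref{s:bcp} exist for each small $\eta$ and all large $n$, and that $\limsup_nm^0(a_{p^0,w})\le\sigma^2$. Then, for small $\eta$,
\[
\limsup_n\hat J^n(T^{n,\eta})/\cJ(\theta_n)\le1+C\eta .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a penalized workload.} In the notation of Section \ref{s:bcp}, let
\[
W(z)=w\cdot z+\eta\sum_{i<K}\zeta(x_i/\eta-4)+M\eta\sum_i\zeta(3-x_i/\eta),
\]
so that $\partial_iW=w_i(1+g_i)$. Uniformly in $z$,
\begin{align*}
r\nabla W\cdot m^0(B)&=\vartheta(1+\bar g)+o(1),\\
\nabla W\cdot m^i(B)&=\epsilon_\eta\big(\bar g-g_i+\eta^5(1+\bar g)\big)+o(1)\qquad(i\in\KK),\\
\nabla W\cdot m^{K+1}(B)&=1+\bar g+o(1).
\end{align*}
If $\omega_i>0$ then $g_i-\bar g>\eta^4$. If $\omega_{K+1}>0$ then some $g_i$ equals $-M$, so $1+\bar g\le-1$. Therefore
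\begin{equation}\label{e:drift}
r\nabla W\cdot m_z(B)\le\omega_0\,\vartheta(1+\bar g)+o(1)-C_\eta^{-1}r(1-\omega_0).
\end{equation}

Choose $C_0$, independent of $\eta$, such that $W\le C_0\eta$ when $w\cdot z\le3K\eta$. Let $\tv$ be the smooth function that vanishes on $(-\infty,C_0\eta]$ and has $\tv''(s)=\zeta'(s/\eta-C_0)(v''(s)+\eta)$. For $s\ge0$ we have $\tv''\le v''+\eta$, $|\tv'-v'|\le C\eta(1+s)$ and $\tv\ge v-C\eta s$. By \eqref{e:ode},
\begin{equation}\label{e:super}
\tfrac12\sigma^2\tv''+\vartheta\tv'-\gamma_n\tv\le\bar x-s+C\eta(1+s).
\end{equation}
A smooth nonnegative function $k$ on $\RR$ satisfies $(k')^2\le2k\|k''\|$. Apply this to $\zeta'$ and $\tv'$, and note that $\tv''\ge\eta$ beyond $(C_0+1)\eta$. This gives
\begin{equation}\label{e:small}
\zeta''\le C\sqrt{\zeta'},\qquad \tv''(s)+s\le C\eta+C_\eta\tv'(s).
\end{equation}

\emph{Step 2: the test function.} Let $\phi_z=\cP_{p_z}(\nabla W(z)\cdot B)$ and $\psi=\cP_{p^0}a_{p^0,w}$. With $z=q/\ell$, put
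\[
f=\tv(W)+\frac{\tv'(W)\phi_z(y,u)}\ell+\frac{\tv''(W)\psi(y,u)}{2\ell r},\qquad \bar f(q,y)=\int f(q,y,u)\,p_z(y,du).
\]
By the definition of the policy, $\bE^\circ[f-\bar f]=0$, and $\cG=\cA_{p_z}f+\cD\bar f$. Let $\Lambda(z)\le C/\eta$ be the least common Lipschitz constant of $\nabla W$ and the $\omega_j$ within distance $1/\ell$ of $z$. The map $m\mapsto\check m$ is linear and $\check m(y,\UU)\asymp1$, so $p_z$ is a Lipschitz function of the weights. Lemma \ref{l:poisson} then gives
\[
\|p_{z'}\phi_{z'}-p_z\phi_z\|\le C\tau\Lambda(z)/\ell=C\Lambda(z)/r\qquad\text{for }|z'-z|\le1/\ell .
\]
Evaluate $\tv$ and its derivatives at $W(z)$. Taylor's formula and the Poisson equation give
\begin{align*}
\ell r\,\cD\bar f&=r\tv'\,\nabla W\cdot B+\tfrac12\tv''a_{p_z,\nabla W}+O(\Lambda\tv')+O_\eta\big((1+|z|)/r\big),\\
\ell r\,\cA_{p_z}f&=r\tv'\,\nabla W\cdot(m_z(B)-B)+\tfrac12\tv''\cA_{p_z}\psi .
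\end{align*}
By the second bound in \eqref{e:bounds}, $\cA_{p_z}\psi=m^0(a_{p^0,w})-a_{p^0,w}+O(\|p_z-p^0\|)$. Also $\|p_z-p^0\|\le C(1-\omega_0)$ and $|\nabla W-w|\le C|g|$. Hence
\begin{equation}\label{e:G}
\ell r\,\cG\le\tv'\big(r\nabla W\cdot m_z(B)+C\Lambda\big)+\tfrac12\tv''\big(\sigma^2+C(1-\omega_0+|g|)\big)+o(1)(1+|z|).
\end{equation}

\emph{Step 3: the drift inequality.} We claim that for all $z$,
\begin{equation}\label{e:claim}
\ell r\,\cG-\gamma_n\tv\le\bar x-c\cdot z/h+(C\eta+o(1))(1+|z|).
\end{equation}
If $w\cdot z\le3K\eta$, then $\tv=\tv'=\tv''=0$ and $c\cdot z\le C\eta$, so \eqref{e:claim} holds.

If $\max_i(g_i-\bar g)\ge2\eta^4$, then $1-\omega_0\ge C^{-1}\eta^4$. By \eqref{e:drift} and \eqref{e:G},
\[
\ell r\,\cG\le(C_\eta-C_\eta^{-1}r)\tv'+C\tv''+o(1)(1+|z|).
\]
By \eqref{e:small}, $C\tv''+c\cdot z/h\le C\eta+C_\eta\tv'$. Since $r\to\infty$, \eqref{e:claim} follows.

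In the remaining case, $\sum_i\varrho_i(g_i-\bar g)=0$ shows that the $g_i$ lie within $C\eta^4$ of one another. We always have $g_K\le0$. Some $x_j$ exceeds $3\eta$, and then $g_j\ge0$. Hence $|g|\le C\eta^4$. It follows that $x_i>2\eta$ for all $i$, that $x_i<5\eta$ for $i<K$, and that $1-\omega_0\le C\eta^4$. The weight $\omega_{K+1}$ vanishes near $z$, and the two terms of $g_i$ have disjoint supports. So the first bound in \eqref{e:small} gives $\Lambda(z)\le C\eta+o(1)$. Now \eqref{e:drift} and \eqref{e:G} give
\[
\ell r\,\cG\le\vartheta\tv'+\tfrac12\sigma^2\tv''+(C\eta+o(1))(1+|z|).
\]
Since $c\cdot z/h\le W+C\eta$ here, \eqref{e:claim} follows from \eqref{e:super}.

Finally, $f$ vanishes at $q=0$, and $f=\tv(W)+o(1)(1+|z|)$. So \eqref{e:dynkin} and \eqref{e:claim} yield
\[
\bE[c\cdot Z]/h\le\bar x+(C\eta+o(1))(1+\bE|Z|).
\]
The proposition follows from \eqref{e:ratio}, since $|Z|\le C\,c\cdot Z$ and $\bar x\asymp1$.
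\end{proof}

For the $c\mu^*$ rule, extend the definition of $\bS$ by setting $\bS=\LL\times\KK$ when $\nu\ge0$.

\begin{proposition}\label{p:cmu}
Suppose Assumption \ref{a:pool} holds and $\sigma>0$. If $\nu<0$, suppose also that $r\beta_n$ is bounded. Then $\hat J^n(\T^n)\sim\cJ(\theta_n)$ if and only if
\begin{equation}\label{e:crit}
r\max_{(y,i)\in\bS}\Delta(y,e_i)\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Label the classes in order of priority, and let $N_i=\sum_{j<i}w_j^nQ_j$. Then $U=e_i$ exactly when $N_i=0<Q_i$. If $\nu<0$, then $\beta_n\to0$, so all the $w^n_j\mu_j^n(y)$ have the same limit $s_1(y)$. The drift of $N_i$ on $\{Y=y,N_i>0\}$ then converges to $\sum_{j<i}\lambda_j(y)/\mu_j^*-s_1(y)$. For $i>1$ this limit is negative exactly when $(y,i)\in\bS$.

\emph{Step 1: if $\beta_n\to0$, then $\bE[N_K]\le C\tau$.} Choose $\psi$ on $\LL$ with $\cL\psi=w_K^n(\lambda_K^n-\lambda_K^{n,*})$ and $\|\psi\|\le C\tau$. Take
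\[
f=N_K^2+2N_K(\phi+\psi),\qquad \bar f=N_K^2+2N_K(\uphi+\psi).
\]
When $N_K>0$, its drift is $w^n\cdot B-w_K^n\lambda_K^n$. So \eqref{e:opt} gives
\[
\cG\le2N_K(\rho^n-1-w_K^n\lambda_K^{n,*})+C\tau\le-C^{-1}N_K+C\tau .
\]
By Lemma \ref{l:order}, $\bE^\circ[f-\bar f]\le C\beta_n(1+\bE[N_K])$. Since $f\ge-C\tau^2$ and $\tau\le n$, the claim follows from \eqref{e:dynkin}.

\emph{Step 2: sufficiency.} Assume \eqref{e:crit}. Then $\beta_n\to0$ in all cases, by Lemma \ref{l:order}. The server idles only when $X=0$, and $v'(x)\le Cx$. Hence
\begin{equation}\label{e:Rsum}
\cR(v)\le Cr\sum_{y,i}\Delta(y,e_i)\,\bE^\circ[X;\,Y=y,\,U=e_i].
\end{equation}
Just before an epoch at which $e_i$ is chosen, we have $N_i\le C$. Compensating the epochs gives
\[
\bE^\circ[X;\,Y=y,\,U=e_i]\le C\,\bE[Xe^{-N_i};\,Y=y]+C/\ell .
\]
By \eqref{e:crit}, the terms of \eqref{e:Rsum} with $(y,i)\in\bS$ are $o(1)(1+\bE[X])$.

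Let $(y,i)\notin\bS$, so that $\nu<0$ and $i>1$. For $0<\epsilon<1$ put $k(s)=e^{-s}-e^{-\epsilon s}/\epsilon$. On $\RR_+$ this function is bounded, with $0\le k'\le1$ and $k''(s)\ge e^{-s}-\epsilon$. In state $y$ the drift of $N_i$ is at least $-o(1)$, and $N_i$ jumps up at a rate bounded away from zero. For $f=Xk(N_i)1_{\{Y=y\}}$ and fixed $\epsilon$, Taylor's formula gives
\[
\cG\ge X1_{\{Y=y\}}\big(C^{-1}e^{-N_i}-C\epsilon\big)-o(1)(1+X).
\]
Here we used that $Y$ jumps at rate $O(n^\nu)$ and that the jumps of $X$ are $O(1/\ell)$. Apply \eqref{e:dynkin}. As $\epsilon$ is arbitrary, $\bE[Xe^{-N_i};Y=y]=o(1)(1+\bE[X])$. Since $r\Delta(y,e_i)\le Cr\beta_n\le C$, these terms of \eqref{e:Rsum} are also $o(1)(1+\bE[X])$.

Now \eqref{e:regret} gives $\bE[X]=\bar x+o(1)$. We have $h=c_K/w_K$, so Step 1 gives $\bE[c\cdot Z]=(h+o(1))\bE[X]+O(1/r)$. The conclusion follows from \eqref{e:ratio}.

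\emph{Step 3: necessity.} Suppose $\hat J^n(\T^n)\sim\cJ(\theta_n)$. Since $c\cdot Z\ge(h-o(1))X$, \eqref{e:ratio} and \eqref{e:regret} show that $\bE[X]$ is bounded and $\cR(v)\to0$. We first prove that
\begin{equation}\label{e:pos}
\liminf_n\bP(Y=y,\ N_i=0)>0\qquad\text{for }(y,i)\in\bS .
\end{equation}

Let $\nu\ge0$. Taking $f=q_K$ in \eqref{e:dynkin} gives $\bE[\lambda_K^n(Y)-U_K\mu_K^n(Y)]\to0$. So $\bP(N_K=0)\ge\bP(U=e_K)\ge C^{-1}$. Taking $f=1_{\{Y=y,N_K=0\}}$ and dividing by $n^\nu$ gives, for $y'\ne y$,
\[
\QQ^n_{y'y}\,\bP(Y=y',N_K=0)\le C\,\bP(Y=y,N_K=0)+o(1).
\]
Irreducibility now yields \eqref{e:pos}.

Let $\nu<0$. Since $n^{1+\nu}\to\infty$, we have $\bP(Y=y)\to\pi(y)$, which settles $i=1$. For $i>1$ take $f=\tau e^{-M'N_i/\tau}1_{\{Y=y\}}$ with a constant $M'>0$. Convexity and the negative drift of $N_i$ give
\[
\cG\ge1_{\{Y=y\}}\Big((C^{-1}M'-C)\,e^{-M'N_i/\tau}-CM'1_{\{N_i=0\}}\Big).
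\]
Fix $M'$ with $C^{-1}M'-C\ge1$. Then \eqref{e:dynkin} gives
\[
CM'\,\bP(Y=y,N_i=0)\ge\bE[e^{-M'N_i/\tau};Y=y]-o(1).
\]
The right side is bounded away from zero by Step 1 and Jensen's inequality. This proves \eqref{e:pos}.

Next apply \eqref{e:expand} with $F''(x)=\epsilon^{-1}e^{-x/\epsilon}$. Then $0\le F'\le1$ and $F(x)\le x$, so $\limsup_n\bE[F''(X)]\le C$. Thus $\limsup_n\bP(X\le\epsilon)\le C\epsilon$. By \eqref{e:pos} we can fix $\epsilon$ so that $\bP(Y=y,N_i=0,X>\epsilon)$ is bounded away from zero for all $(y,i)\in\bS$. A class $i$ arrival on this event leads to the choice $e_i$. Therefore
\[
\cR(v)\ge r\Delta(y,e_i)\,\lambda_i^n(y)\,v'(\epsilon)\,\bP(Y=y,N_i=0,X>\epsilon).
\]
Since $v'(\epsilon)$ is bounded away from zero and $\cR(v)\to0$, \eqref{e:crit} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pool}]
We have $c\cdot Z\ge(h-o(1))X$ and $\cR(v)\ge0$. So \eqref{e:ratio} and \eqref{e:regret} give $V^n\ge(1-o(1))\cJ(\theta_n)$.

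By \eqref{e:w}, $m^0(w^n\cdot B)=\rho^n-1$. By Lemma \ref{l:poisson}(iii), $p^0\cP_{p^0}(w^n\cdot B)$ differs from $\uphi$ by a constant, which is $O(\tau)$. Since $m^0(B)\to0$ and $w^n\to w$, Lemma \ref{l:var} gives
\[
m^0(a_{p^0,w})=m^0(a)+o(1)\to\sigma^2 .
\]
Proposition \ref{p:upper} and a diagonal argument give $\eta_n\to0$ with $\hat J^n(T^{n,\eta_n})\le(1+o(1))\cJ(\theta_n)$.

The last assertion follows from Proposition \ref{p:cmu} and Lemma \ref{l:order}, because $1/r\asymp n^{\alpha-1}+|1-\rho^n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:value}]
Lemma \ref{l:order} gives $\kappa_n\asymp\chi_n$. In case (i), Assumption \ref{a:pool} holds and $\theta_n=b-\kappa_n+o(1)$. The derivative of $\log\cJ$ is $(\theta^2+2\gamma\sigma^2)^{-1/2}$, which is positive and bounded, and $\cJ(-\infty)=0$. So (i) follows from Theorem \ref{t:pool}.

In case (ii), $\beta_n$ has a positive limit. Hence $\limsup_n\rho^n<1$, and $\lambda^*$ is an interior point of $\cC$. Take $w_i=1/\mu_i^*$, and replace $\theta_n$ by any sequence $\theta_n'\to-\infty$ with $\theta_n'=o(n^{1-\alpha})$. All the laws $m^j$ exist, and Proposition \ref{p:upper} applies with a large constant $\sigma$. It gives threshold policies of cost at most $C/|\theta_n'|$. If $n^{1-\alpha}V^n\to\infty$ along a subsequence, we could choose $\theta_n'$ so that $|\theta_n'|V^n\to\infty$ along it, which is a contradiction. Thus $V^n=O(n^{\alpha-1})$.
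\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cmu}]
Since $\theta_n=b-\kappa_n+o(1)$, we have $k_n\asymp1+\chi_n$. Equivalently, $1/r\asymp n^{\alpha-1}+\beta_n$. So $r\beta_n$ is bounded, and it tends to $0$ exactly when $\chi_n\to0$. Both parts now follow from Proposition \ref{p:cmu} and Lemma \ref{l:order}, using \eqref{e:slow} when $\nu<0$.
\end{proof}

\begin{proof}[Proof of Remark \ref{r:deg}]
Here $\cJ(\theta)=h\theta^+/\gamma^2$. Take $f=w^n\cdot q+\phi$ and $\bar f=w^n\cdot q+\uphi$ in \eqref{e:dynkin}. This gives $\bE[w^n\cdot Q]\ge n(\rho^n-1)/\gamma-C\tau$, so $V^n\ge\cJ(\theta_n)-o(1)$.

For the upper bounds, define $\bar x$, $v$ and $\cJ$ with an arbitrary $\bar\sigma>0$ in place of $\sigma$. Proposition \ref{p:upper} still applies. Since $v''\ge0$, \eqref{e:expand} gives \eqref{e:regret} with ``$\le$''. If $\chi_n\to0$, Steps 1 and 2 of the proof of Proposition \ref{p:cmu} then bound $\hat J^n(\T^n)$ by $(1+o(1))\cJ(\theta_n)$. Using $\bar\sigma$ changes $\cJ$ by at most $C\bar\sigma$, so it remains to let $\bar\sigma\to0$.
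\end{proof}

\appendix

\section{Proof of Corollary \ref{c:fast}}

It suffices to show that $n^\nu(\bar\rho^n/\rho^n-1)\to\kappa$. Positivity of $\kappa$ then follows from Lemma \ref{l:order}. The limits follow from Theorem \ref{t:value}, because $\cJ(\theta)\sim h\sigma^2/(2\gamma|\theta|)$ as $\theta\to-\infty$.

Write $\Theta(\varpi)$ for the integral in \eqref{e:kappa}. Let $m_n\in\cM^n$ have throughput $d^n$, and suppose that $\check m_n\Rightarrow\varpi$. By \eqref{e:gain}, $m_n$ is within $Cn^{-\nu}$ in total variation of the product of its marginals. By \eqref{e:LP}, $\check m_n(\LL,du)=\sum_yR(y,u)m_n(y,du)$. Hence $m_n\Rightarrow\pi\otimes\bar m$, where
\begin{equation}\label{e:marg}
\bar m(du)=\frac{\varpi(\LL,du)}{R^*(u)},\qquad \varpi(y,\UU)=\pi(y)\int R^\infty(y,u)\,\bar m(du).
\end{equation}
Apply \eqref{e:gain} with $k=u_i$ and $s=s_i^n-1$, and sum over $i$. This gives
\begin{equation}\label{e:first}
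\sum_id_i^n/\mu_i^{n,*}=m_n\Big(\sum_iu_i\Big)+n^{-\nu}\big(\Theta(\varpi)+o(1)\big).
\end{equation}

First take $d^n=\lambda^{n,*}/\rho^n$, along any subsequence on which $\check m_n$ converges. Then $\bar m$ has mean $\varrho$. Since $R^\infty$ is affine in $u$, $\varpi$ is feasible in \eqref{e:kappa}. So \eqref{e:first} gives $\limsup_nn^\nu(\bar\rho^n/\rho^n-1)\le\kappa$.

Conversely, let $\varpi$ be optimal; it exists by compactness. Put $\bar m(du)=\varpi(\LL,du)/R^*(u)$. The constraints give $\bar m(u)=\varrho$ and $\bar m(R^*)=R^*(\varrho)$. So $\bar m$ is a probability measure, and it is carried by $\{\sum_iu_i=1\}$. Let $m_n$ be the invariant law in the $n$th system of the plan $p(y,\cdot)=\varpi(y,\cdot)/\varpi(y,\UU)$.

Consider the jump process on $\UU$ with rates $\sum_y\pi(y)R^\infty(y,u)p(y,du')$. These rates dominate a fixed nonzero measure, so the process has only one invariant law, and by the constraints this law is $\bar m$. By \eqref{e:marg}, every limit point of the $u$-marginals of $m_n$ is invariant. Hence $\check m_n\Rightarrow\varpi$ and $d^n\to\lambda^*$, and the right side of \eqref{e:first} is $1+n^{-\nu}(\kappa+o(1))$.

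All $\varrho_i$ are positive. We can therefore mix $m_n$, with a weight tending to zero slowly enough, with the law of a constant allocation satisfying $\sum_iu_i=1$, so that the throughput becomes a multiple of $\lambda^{n,*}$. The sum on the left of \eqref{e:first} is still $1+n^{-\nu}(\kappa+o(1))$, and it is now at most $\bar\rho^n/\rho^n$. This gives the matching lower bound. \qed

\section{Calculations for Example \ref{ex}}\label{s:ex}

We have $s_1\equiv1$, $s_2=(3/5,6/5)$, $\hat s_2=(s_2-1)/(3q_0)$ and $\varrho=(2/5,3/5)$. Feasible measures in \eqref{e:kappa} are carried by $\{u_1+u_2=1\}$, where $R^*=5$. They have masses $22/15$ and $53/15$ in the two states, and $\int u_2\,d\varpi=3$. The integrand is
\[
\frac1{3q_0}\Big(u_2(s_2(y)-1)-\frac{u_2^2}{25}\Big).
\]
It is concave in $u_2$, decreasing in state 1 and increasing in state 2. So it is optimal to take $u_2=0$ in state 1 and $u_2=45/53$ in state 2. This gives $\kappa=44/(265q_0)$.

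The bound on $V^n$ in \eqref{e:ex} follows from Theorem \ref{t:value}. For the other bound we use the characteristic root of the two-state modulated queue, as in \cite{YN}. Work under $\T^n$ and put $p_y=\bP(Y=y,Q_2=0)$. All rates are within $O(n^{-1/2})$ of their limits, and $\bP(Y=y)=\pi(y)+O(n^{-1-\nu})$. Both errors are $O(n^{\alpha-1})$. Taking $f=q_2$ and $f=q_1+q_2$ in \eqref{e:dynkin} gives
\begin{equation}\label{e:flow}
\tfrac32p_1+3p_2\ge1-o(1),\qquad \frac\gamma n\,\bE[Q_1+Q_2]\ge\tfrac12p_2-p_1-O(n^{\alpha-1}).
\end{equation}

Let $x\in(0,1)$ be a root of
\[
3(1-x)^2(2-x)=2q_0n^\nu x(5-3x).
\]
Then $(1-x)^2/x\asymp n^\nu$, so $x\asymp\min(1,n^{-\nu})$ and $1-x\ge C^{-1}n^{-1/2}$. Take $f=x^{q_2}\varphi(y)$, where $\varphi(1)=-2(2-x)$ and $\varphi(2)=1-x$. By the choice of $x$, the generator with the limiting arrival and service rates annihilates $f$ on $\{q_2>0\}$. Consequently
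\[
\cG=\frac{3(1-x)}x\,1_{\{q_2=0\}}\Big((2-x)1_{\{y=1\}}-(1-x)1_{\{y=2\}}\Big)+O\big((1-x)n^{-1/2}\big).
\]
Since $f$ is bounded, \eqref{e:dynkin} gives $(2-x)p_1=(1-x)p_2+O(n^{-1/2})$. With the first bound in \eqref{e:flow}, this implies $p_2\ge1/5$ for large $n$. Therefore
\[
\tfrac12p_2-p_1=\frac{x\,p_2}{2(2-x)}+O(n^{-1/2})\ge\frac x{20}-O(n^{-1/2}).
\]
The second bound in \eqref{e:flow} now yields $\hat J^n(\T^n)\ge C^{-1}n^{1-\alpha}x-C$. For $-1<\nu<1/2$ we have $n^{1-\alpha}x\asymp\chi_n\to\infty$, which proves \eqref{e:ex}. \qed

\end{document}
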